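# Logarithmic Sobolev Inequalities for Non-symmetric Markov Semigroups with Hörmander Type Generators in Infinite Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We prove that the invariant measure of an infinite system of weakly interacting, non-reversible diffusions on an arbitrary Carnot group satisfies a logarithmic Sobolev inequality with the horizontal gradient. The interaction need only be bounded, measurable and of finite range. This answers a question of Dragoni, Kontis and Zegarliński.*

## 1 Introduction

Coercive inequalities for Hörmander type generators in infinite dimensions have mostly been studied for reversible dynamics. There the invariant measure is a Gibbs measure with explicit conditional distributions; see [LZ] and [IP] for log-Sobolev inequalities and [BQZZ] for spectral gaps. Dragoni, Kontis and Zegarliński [DKZ] went beyond this setting. They studied generators of the form
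$$
\mathcal L=\sum_k\Big(\tfrac12\Delta_k-\beta D_k+\alpha_k(\omega)\cdot\nabla_k\Big),\tag{1.1}
$$
where $\Delta_k$, $\nabla_k$ and $D_k$ are the sub-Laplacian, the horizontal gradient and the dilation generator at the site $k$, and $\alpha_k$ has finite range. For $\alpha$ bounded with bounded derivatives and $\beta$ large, they proved exponential ergodicity. They also proved a Poincaré inequality for the *complete* gradient, which includes all commutators of the horizontal fields. They ended with a question that had partly motivated their work: does the invariant measure satisfy a log-Sobolev inequality? The sequel [KOZ] treats ergodicity and smoothing for a wider class of generators.

The usual methods do not apply. The invariant measure is not explicit, the Bakry–Émery condition fails for the horizontal gradient, and $\sum_k|\alpha_k|^2$ is in general infinite. Log-Sobolev inequalities for non-equilibrium steady states and Fokker–Planck flows are known for certain elliptic and kinetic diffusions with regular coefficients [MW], [MRW], and for boundary-driven chains [Lu]. For small irregular drifts and elliptic noise, cluster expansions give existence and Gibbs properties of the process [DR], [RR]. Ramírez [R] obtains ergodicity of non-reversible lattice diffusions by assuming a log-Sobolev inequality. For a single Carnot group without interaction, the inequality for the heat kernel follows from H.-Q. Li's gradient estimate. That estimate was proved for Heisenberg and H-type groups in [Li], [E], and recently for all Carnot groups by Baudoin and Yang [BY]. It holds with a constant larger than one, so it cannot be iterated over short time steps to accommodate an interaction.

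In this paper we answer the question positively, in a stronger form. The spins lie in any Carnot group, the sites form any graph of bounded degree, and the $\alpha_k$ are merely Borel, with $|\alpha_k|\le a$. We show in Theorem 3.3 that if $\beta\ge\beta_0a^2$, then the unique invariant measure $\nu$ satisfies
$$
\nu\Big(F^2\log\frac{F^2}{\nu F^2}\Big)\le\frac{C_1}{\beta}\sum_k\nu|\nabla_kF|^2 .\tag{1.2}
$$
The constants $\beta_0,C_1$ depend only on the group and the degree. Only horizontal derivatives occur in (1.2), and the semigroup is hypercontractive. For measurable interactions we know of no earlier proof of (1.2), even for real spins. We also show, with no smallness assumption, that the transition probabilities satisfy a log-Sobolev inequality at every finite time.

The proof uses no gradient bound for the interacting semigroup. We first show that relative entropy approximately tensorises on path space. For Gibbs measures such inequalities go back to [M] and [CMT]; ours comes from a filtering identity combined with Pinsker's inequality, a device we take from Lacker [La]. This reduces the problem to the law of one spin given the others, for which we have no uniform inequality, because distant values of the neighbouring spins distort it. We prove a defective inequality for it by switching off the interaction on a short final time interval and using hypercontractivity of the free motion. The defect is then charged to the spin that causes it, by means of a U-bound in the sense of [HZ].

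Section 2 contains the estimates for finite systems, with constants independent of the number of sites. In Section 3 we construct the infinite system, identify its invariant measure and prove (1.2).

## 2 Finite-dimensional case

Let $\mathbb G$ be a Carnot group with identity $e$, dilations $\delta_\lambda$ and homogeneous dimension $\mathfrak q$. Let $X_1,\dots,X_m$ be a basis of left-invariant fields of its first layer. We put $\nabla f=(X_if)_i$, $\Delta=\sum_iX_i^2$ and $Df=\partial_\lambda|_{\lambda=1}f\circ\delta_\lambda$. We write $d$ for the control distance, and $d(x)=d(e,x)$. A finite product $\mathbb G^S$ is again a Carnot group, with $|\nabla F|^2=\sum_{k\in S}|\nabla_kF|^2$.

The sites form a connected graph $V$, which is finite in this section. We denote the graph distance by $|j-k|$, set $N_k=\{j:|j-k|\le1\}$, and assume $|N_k|\le n$ for some $n\ge2$. Thus at most $n^r$ sites lie within distance $r$ of a given site. In (1.1), $\beta\ge0$ and $\alpha_k:\mathbb G^{N_k}\to\mathbb R^m$ is Borel with $|\alpha_k|\le a$. The constants $c,C>0$ may change from line to line. **They depend only on $\mathbb G$, with its fields $X_i$, and on $n$.**

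Let $\operatorname{Ent}_\mu f=\mu(f\log f)-\mu f\log\mu f$. A probability measure $\mu$ satisfies $\mathrm{LS}(\kappa)$ if
$$
\operatorname{Ent}_\mu F^2\le\kappa\,\mu|\nabla F|^2\tag{2.1}
$$
for all $F\in C_c^\infty$. If $\mu$ is absolutely continuous, (2.1) extends to bounded locally Lipschitz $F$ by cut-off and mollification. We write $H(\cdot|\cdot)$ for relative entropy and often use the inequality
$$
\mu'(\psi)\le H(\mu'|\mu)+\log\mu(e^\psi).\tag{2.2}
$$

We need four known facts. The symmetric heat kernel $p_t$ of $\frac12\Delta$ satisfies
$$
c\,t^{-\mathfrak q/2}e^{-Cd(x,y)^2/t}\le p_t(x,y)\le C\,t^{-\mathfrak q/2}e^{-cd(x,y)^2/t},\tag{2.3}
$$
$$
|\nabla\log p_t(\cdot,y)|(x)\le C\big(t^{-1/2}+d(x,y)/t\big),\tag{2.4}
$$
$$
p_t(x,y)\,dy\ \text{ satisfies }\ \mathrm{LS}(Ct).\tag{2.5}
$$
For every ball $B$ of radius $r$, with $F_B$ the mean of $F$ on $B$,
$$
\int_B|F-F_B|^2dx\le Cr^2\int_B|\nabla F|^2dx.\tag{2.6}
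$$
See [VSC] for (2.3) and [J] for (2.6). For an arbitrary Carnot group, (2.4) and (2.5) are in [BY, Theorem E, Corollary 4.6, Proposition 5.1]. We use these facts on $\mathbb G$ and on $\mathbb G^2$.

**Example 2.1.** An interaction of finite range on $\mathbb Z^d$ fits this framework if we join any two sites within the range. The Grušin plane and the Martinet distribution, considered in [DKZ], are quotients of the Heisenberg and Engel groups by maps that intertwine the fields and the dilations. An interaction on the quotient lifts to the group, and log-Sobolev inequalities pass to image measures, so these cases are covered too.

### 2.1 The stochastic equation and relative entropy

We work on the space of paths $W=(W_k)_{k\in V}$, with $W_k$ in $\mathbb R^m$, and denote Wiener measure by $\mathbb W$. Let $\mathcal F_t^A$ be generated by $W_j(s)$, $j\in A$, $s\le t$. We say that $W$ *has drift* $\zeta$ if $W-\int\zeta\,dt$ is a Brownian motion. The spin $\omega_k$ is the functional of $W_k$ defined by
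$$
d\omega_k=\sum_iX_i(\omega_k)\circ dW_{k,i}-\beta D(\omega_k)\,dt,\qquad\omega_k(0)=x_k.\tag{2.7}
$$
By Girsanov's theorem there is a unique law under which each $W_k$ has drift $\alpha_k(\omega(t))$. It defines the Markov semigroup $P_t$ with generator (1.1).

Put $\sigma(t)=\int_0^te^{2\beta s}ds$. Since dilations are automorphisms,
$$
\omega_k(t)=\delta_{e^{-\beta t}}\big(x_k\cdot\eta_k(\sigma(t))\big).\tag{2.8}
$$
Here $\eta_k$ solves (2.7) with $\beta=0$ and starting point $e$. It is driven by $\widetilde W_k(\sigma(t))=\int_0^te^{\beta s}dW_k(s)$, whose drift is $e^{-\beta t}\alpha_k$.

Suppose that $W$ has drift $\zeta$ under $Q$ and a bounded drift $\zeta'$ under $Q'$, with $E_Q\int_0^t|\zeta_j|^2ds<\infty$ for all $j$. For a finite set $A$, let $H_t(A)$ be the relative entropy of $Q$ with respect to $Q'$ on $\mathcal F_t^A$. The innovation theorem [LS, Chapter 7] and Girsanov's theorem [Le] give
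$$
H_t(A)=\frac12\sum_{j\in A}\int_0^tE_Q\big|E_Q[\zeta_j(s)|\mathcal F_s^A]-E_{Q'}[\zeta'_j(s)|\mathcal F_s^A]\big|^2ds.\tag{2.9}
$$
Let $A\subset A'$, and let $\psi$ be $\mathcal F_s^{A'}$-measurable with $|\psi|\le a$. Pinsker's inequality for the conditional laws, together with the chain rule, gives
$$
E_Q\big|E_Q[\psi|\mathcal F_s^A]-E_{Q'}[\psi|\mathcal F_s^A]\big|^2\le2a^2\big(H_s(A')-H_s(A)\big).\tag{2.10}
$$

The next lemma is Gross's theorem [G] along a flow of measures, together with its entropy form [CC].

**Lemma 2.2.** *Let $\alpha$ be smooth, and suppose that $\mu_s=P_s(x,\cdot)$ satisfies $\mathrm{LS}(\kappa)$ for $s_0\le s\le s_1$. Let $t=s_1-s_0$, $p>1$ and $q=1+(p-1)e^{2t/\kappa}$. Then*
$$
\|P_tf\|_{L^q(\mu_{s_0})}\le\|f\|_{L^p(\mu_{s_1})}.\tag{2.11}
$$
*Let $\pi^0(dz,dy)=\mu_{s_0}(dz)P_t(z,dy)$. For every probability measure $\pi$ with marginals $\pi_1,\pi_2$,*
$$
\Big(1-\frac1q\Big)H(\pi_1|\mu_{s_0})+\frac1pH(\pi_2|\mu_{s_1})\le H(\pi|\pi^0).\tag{2.12}
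$$
*In particular, for every probability measure $\mu'$,*
$$
H(\mu'P_t|\mu_{s_1})\le e^{-2t/\kappa}H(\mu'|\mu_{s_0}).\tag{2.13}
$$

*Proof.* We may assume that $f$ lies between two positive constants. By Hörmander's theorem, $g_s=P_{s_1-s}f$ is smooth for $s<s_1$, and $g_s(\omega(s))$ is a bounded martingale. With $q=q(s)=1+(p-1)e^{2(s_1-s)/\kappa}$, Itô's formula gives, for almost every $s$,
$$
\frac d{ds}\log\|g_s\|_{L^{q}(\mu_s)}=\frac{2(q-1)\,\mu_s|\nabla g_s^{q/2}|^2+\dot q\operatorname{Ent}_{\mu_s}g_s^q}{q^2\,\mu_s(g_s^q)}\ge0 .
$$
This proves (2.11). For (2.12), apply (2.2) to
$$
\psi(z,y)=\Big(1-\frac1q\Big)\log\frac{d\pi_1}{d\mu_{s_0}}(z)+\frac1p\log\frac{d\pi_2}{d\mu_{s_1}}(y).
$$
By (2.11) and Hölder's inequality, $\pi^0(e^\psi)\le1$. For (2.13), take $\pi=\mu'(dz)P_t(z,dy)$ and let $p\to\infty$. ∎

Note that (2.12) and (2.13) follow from (2.11) alone, for any Markov kernel.

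The main work is the following result at unit time, in which the drifts may depend on the whole past.

**Theorem 2.3.** *There are $a_0\in(0,1)$ and $C_1\ge1$, depending only on $\mathbb G$ and $n$, with the following property. Let $\beta=0$ and $x_k=e$ for all $k$. Let $\alpha_k(t)$ be progressively measurable for $(\mathcal F_t^{N_k})$, with $|\alpha_k|\le a\le a_0$. If $W$ has drift $\alpha$ under $Q$, then the law of $y=\omega(1)$ satisfies $\mathrm{LS}(C_1)$.*

We keep this setting in Sections 2.2–2.5, with $a\le1$. Thus
$$
Q=\exp\Big(\sum_jU_j\Big)\mathbb W,\qquad U_j=\int_0^1\alpha_j\cdot dW_j-\frac12\int_0^1|\alpha_j|^2dt,
$$
and $U_j$ depends only on the paths in $N_j$. We write $E$ for expectation under $Q$. We write $\mu_S$ for the conditional law of $y_S$ given the other coordinates of $y$, and $\mu_k=\mu_{\{k\}}$.

### 2.2 Tensorisation of entropy

**Proposition 2.4.** *If $a\le1/(6n)$, then for every bounded $f=f(y)\ge0$,*
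$$
\operatorname{Ent}_Qf\le2\sum_kE\operatorname{Ent}_{\mu_k}f .
$$

*Proof.* We may assume that $f$ is bounded away from zero and that $Ef=1$. Under $\widetilde Q=fQ$, the process $W$ has a drift $\alpha+u$, and
$$
\operatorname{Ent}_Qf=\sum_ke_k<\infty,\qquad e_k=\frac12\widetilde E\int_0^1|u_k|^2dt .
$$
Let $H_t(A)$ refer to the pair $(\widetilde Q,Q)$. Fix $k$, write $\mathcal G_t=\mathcal F_t^{V\setminus\{k\}}$, and put
$$
\Theta_k(t)=H_t(V)-H_t(V\setminus\{k\})\ge0,\qquad\Theta_k^*=\sup_{t\le1}\Theta_k(t)<\infty .
$$
For $j\ne k$ let $\hat u_j=\widetilde E[u_j|\mathcal G_t]$ and $r_j=\widetilde E[\alpha_j|\mathcal G_t]-E[\alpha_j|\mathcal G_t]$. By (2.9),
$$
\Theta_k(1)-\Theta_k(t)=\frac12\widetilde E\int_t^1\Big(|u_k|^2+\sum_{j\ne k}\big(|u_j|^2-|\hat u_j+r_j|^2\big)\Big)ds .
$$
If $j\notin N_k$, then $r_j=0$, and the corresponding term has nonnegative expectation. If $j\in N_k\setminus\{k\}$, then $\widetilde E|r_j|^2\le2a^2\Theta_k^*$ by (2.10), and
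$$
|\hat u_j+r_j|^2\le\Big(1+\frac1{8n}\Big)|\hat u_j|^2+9n|r_j|^2 .
$$
Put $m_k=\frac1{8n}\sum_{j\in N_k}e_j$. Since $9n^2a^2\le\frac14$, we obtain
$$
\Theta_k(t)+\frac12\widetilde E\int_t^1|u_k|^2ds\le\Theta_k(1)+m_k+\frac14\Theta_k^* .
$$
Taking the supremum over $t$ gives $\Theta_k^*\le\frac43(\Theta_k(1)+m_k)$. Taking $t=0$ then gives $e_k\le\frac43(\Theta_k(1)+m_k)$. As $\sum_km_k\le\frac18\sum_ke_k$, it follows that $\sum_ke_k\le2\sum_k\Theta_k(1)$.

Finally, by Jensen's inequality,
$$
\Theta_k(1)=\operatorname{Ent}_Qf-\operatorname{Ent}_QE[f|\mathcal G_1]\le\operatorname{Ent}_Qf-\operatorname{Ent}_Q(\mu_kf)=E\operatorname{Ent}_{\mu_k}f .\qquad∎
$$

### 2.3 Bounds on the conditional densities

Fix $y\in\mathbb G^V$ and put $R_j=1+d(y_j)$. Let $\mathbb B=\bigotimes_j\mathbb B_j$ be the product of the free bridges from $e$ to $y_j$. Under $\mathbb B$, the process $W_j$ has drift
$$
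v_j(t)=\nabla\log p_{1-t}(\cdot,y_j)(\omega_j(t)).
$$
For $0<\tau\le1$, let $U_j^\tau$ be the part of $U_j$ that comes from the time interval $[1-\tau,1]$.

**Lemma 2.5.** *For $q\ge1$,*
$$
\log\mathbb B\big(e^{\pm qU_j^\tau}\big)\le C\big(qa(\sqrt\tau+\tau R_j)+q^2a^2\tau\big).
$$

*Proof.* We drop the index $j$. Let $z=\omega(1-s)$ and $Y_s=1+d(z,y)/\sqrt s$. We first show that
$$
\log\mathbb B\big(e^{cY_s^2}\big)\le C(1+sR^2),\qquad0<s<1.\tag{2.14}
$$
The density of $z$ is $p_{1-s}(e,z)p_s(z,y)/p_1(e,y)$. For $s\le\frac12$, integrate (2.4) along a geodesic from $y$ to $z$. This shows that the density is proportional to $e^{\psi(z)}p_s(z,y)$, where
$$
|\psi|\le C(\sqrt s\,R\,Y_s+sY_s^2).
$$
Under the probability measure $p_s(z,y)dz$, the variable $Y_s$ has Gaussian tails, uniformly in $s$. Hence, for $s$ smaller than a constant $s_*$, the integral of $e^{cY_s^2+\psi}$ is at most $e^{C(1+sR^2)}$. By Jensen's inequality, the integral of $e^\psi$ is at least $e^{-C(1+\sqrt sR)}$. This proves (2.14) for $s<s_*$. For $s\ge s_*$, (2.3) bounds the density by $e^{CR^2}p_{1-s}(e,z)$, and $Y_s\le C(R+d(z))$. So (2.14) holds in this case too.

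Put $M=1+\sqrt sR$. By (2.14) and Young's inequality, $\log\mathbb B(e^{\lambda Y_s})\le C\lambda^2$ for $\lambda\ge M$. By Jensen's inequality, it is at most $C\lambda M$ for $0\le\lambda\le M$. Now (2.4) gives $|v(1-s)|\le CY_s/\sqrt s$. Applying Jensen's inequality to the probability measure $ds/(2\sqrt{s\tau})$ on $[0,\tau]$, we get
$$
\log\mathbb B\exp\Big(\lambda\int_{1-\tau}^1|v|\,dt\Big)\le C\big(\lambda(\sqrt\tau+\tau R)+\lambda^2\tau\big),\qquad\lambda\ge0 .
$$
Under $\mathbb B$, the variable $U^\tau$ is the sum of a martingale increment with quadratic variation at most $a^2\tau$ and a term bounded by $a\int_{1-\tau}^1|v|dt+a^2\tau/2$. The Cauchy–Schwarz inequality completes the proof. ∎

Put
$$
Z(y)=\mathbb B\big(e^{\sum_jU_j}\big),\qquad\rho=Z(y)^{-1}e^{\sum_jU_j}\,\mathbb B .
$$
The stochastic integrals under $\mathbb W$ and $\mathbb B$ agree up to any time $t<1$, by absolute continuity, and they are continuous at $t=1$. So $Z$ is the density of the law of $y$ with respect to the free law, and $\rho$ is $Q$ conditioned on $y$, for almost every $y$.

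Let $S\subset V$ have one or two elements, and let $N_S=\bigcup_{k\in S}N_k$. Define $Q^\tau,Z^\tau,\rho^\tau$ in the same way as $Q,Z,\rho$, after setting $\alpha_j=0$ on $[1-\tau,1]$ for all $j\in N_S$. The density of $Q^\tau$ does not depend on the increments of $W_S$ after time $1-\tau$. In particular, $Z^1$ does not depend on $y_S$. Set
$$
\theta=\frac1{2n^2},\qquad\mathcal E_S(y)=a\sum_j\theta^{\operatorname{dist}(j,S)}R_j .
$$
A set used as a subscript on $\rho$ or $\mathbb B$ denotes the marginal on those paths.

**Lemma 2.6.** *We have*
$$
H(\rho^\tau_S|\mathbb B_S)\le C\mathcal E_S,\qquad|\log Z-\log Z^\tau|\le C(1+\tau\mathcal E_S).
$$

*Proof.* Let $\rho'=\mathbb B_k\otimes\rho_{V\setminus\{k\}}$ and $h_k=H(\rho|\rho')$. This is finite, since $d\rho/d\mathbb B$ has all moments. The chain rule and convexity give
$$
H(\rho_A|\mathbb B_A)\le\sum_{l\in A}h_l\qquad\text{for every }A\subset V.\tag{2.15}
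$$
The same bound holds with $\rho'_A$ in place of $\rho_A$, because $H(\rho'_A|\mathbb B_A)=H(\rho_{A\setminus\{k\}}|\mathbb B_{A\setminus\{k\}})$.

Given the other paths, the $\rho$-law of the path at $k$ is proportional to $\exp(\sum_{j\in N_k}U_j)\,\mathbb B_k$. Jensen's inequality for the normalising constant gives
$$
h_k\le\sum_{j\in N_k}\big(\rho(U_j)-\rho'(U_j)\big).
$$
Take $q=4n^2/\theta^2$, and apply (2.2) to $\pm qU_j$ on the paths in $N_j$. By Lemma 2.5 and (2.15),
$$
h_k\le2\sum_{j\in N_k}\Big(CaR_j+\frac1q\sum_{l\in N_j}h_l\Big).
$$
Multiply by $w_k=\theta^{\operatorname{dist}(k,S)}$ and sum over $k$. The terms containing $h_l$ contribute at most $2n^2q^{-1}\theta^{-2}\sum_lw_lh_l=\frac12\sum_lw_lh_l$. Hence $\sum_kw_kh_k\le C\mathcal E_S$, and (2.15) gives
$$
H(\rho_{N_j}|\mathbb B_{N_j})\le C\mathcal E_S\quad(j\in N_S),\qquad H(\rho_S|\mathbb B_S)\le C\mathcal E_S.\tag{2.16}
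$$
The drift of $Q^\tau$ satisfies the same hypotheses as that of $Q$, so (2.16) also holds for $\rho^\tau$. This proves the first assertion.

Let $U=\sum_{j\in N_S}U_j^\tau$. Then $Z/Z^\tau=\rho^\tau(e^U)=1/\rho(e^{-U})$, and therefore
$$
\rho^\tau(U)\le\log(Z/Z^\tau)\le\rho(U).
$$
For $j\in N_S$, apply (2.2) to $\pm U_j^\tau/\tau$. By (2.16) and Lemma 2.5 with $q=1/\tau$,
$$
|\rho(U_j^\tau)|+|\rho^\tau(U_j^\tau)|\le C\tau\mathcal E_S+C(a\sqrt\tau+a\tau R_j+a^2)\le C(1+\tau\mathcal E_S).\qquad∎
$$

### 2.4 Coercive inequalities for one and two spins

For $|S|\le2$ put
$$
R_S=1+d(y_S),\qquad b_S=1+a\sum_{j\notin S}\theta^{\operatorname{dist}(j,S)}R_j .
$$
The quantity $b_S$ depends only on the spins outside $S$, and $\mathcal E_S\le2aR_S+b_S$.

**Proposition 2.7.** *There are $a_1\in(0,1]$ and $K\ge1$, depending only on $\mathbb G$ and $n$, such that the following holds for $a\le a_1$. Fix almost any configuration outside $S$, and write $\mu=\mu_S$, $R=R_S$, $b=b_S$. For every bounded Lipschitz function $F$ on $\mathbb G^S$,*
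$$
\operatorname{Ent}_\mu F^2\le C\mu|\nabla F|^2+Cb^2\operatorname{Var}_\mu F,\tag{2.17}
$$
$$
\operatorname{Var}_\mu F\le e^{Cb^2}\mu|\nabla F|^2,\tag{2.18}
$$
$$
\mu\big(\mathbf 1_{\{R\ge Kb\}}R^2(F-\mu F)^2\big)\le C\mu|\nabla F|^2.\tag{2.19}
$$

*Proof.* In this proof $p_t$ is the heat kernel on $\mathbb G^S$, and $\gamma_t=p_t(e,y_S)dy_S$. Let $\mu^\tau$ be the analogue of $\mu$ for $Q^\tau$. Since $Z^1$ does not depend on $y_S$, Lemma 2.6 gives
$$
\Big|\log\frac{d\mu}{d\gamma_1}\Big|+\Big|\log\frac{d\mu^\tau}{d\gamma_1}\Big|\le C(aR+b).\tag{2.20}
$$
The normalising constants are included in this bound, because $|\log\gamma_1(e^{\pm CaR})|\le C$. In particular,
$$
\log\mu(e^{cR^2})\le Cb.\tag{2.21}
$$

*Step 1: functions supported in a ball.* Let $F$ be supported in $\{R\le L\}$. Put $\varepsilon=2(aL+b)\ge2$ and $\tau=1/\varepsilon$. We claim that
$$
\operatorname{Ent}_\mu F^2\le C\mu|\nabla F|^2+C\varepsilon^2\mu F^2.\tag{2.22}
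$$
We first prove this for $\mu^\tau$. Let $f=F^2$, normalised so that $\mu^\tau f=1$, and let $z=\omega_S(1-\tau)$. Under $Q^\tau$, given the spins $y_j$ with $j\notin S$, the pair $(z,y_S)$ has a law of the form $\lambda(dz)p_\tau(z,y_S)dy_S$. Define
$$
\pi=f(y_S)\,\lambda(dz)\,p_\tau(z,y_S)\,dy_S,\qquad\pi^0=\gamma_{1-\tau}(dz)\,p_\tau(z,y_S)\,dy_S .
$$
Conditioning on $z$, and then on $y_S$, gives two decompositions of $H=H(\pi|\pi^0)$:
$$
H=H(\pi_1|\gamma_{1-\tau})+H'=H(\pi_2|\gamma_1)+H'' .
$$
By (2.5),
$$
H'=\int\lambda(dz)\operatorname{Ent}_{p_\tau(z,\cdot)}f\le C\tau\,\mu^\tau|\nabla F|^2 .
$$
Given $y_S$, the laws of $z$ under $\pi$ and $\pi^0$ are its laws under $\rho^\tau_S$ and $\mathbb B_S$. Since $\mathcal E_S\le\varepsilon$ on $\{R\le L\}$, Lemma 2.6 gives $H''\le C\varepsilon$. By (2.20), $H(\pi_2|\gamma_1)$ is finite, so all these entropies are finite.

Now apply (2.12) to the free motion on $[1-\tau,1]$, with $p=2$ and $\kappa=C$. It gives
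$$
\Big(\frac12+c\tau\Big)(H-H')+\frac12(H-H'')\le H .
$$
Thus $c\tau H\le H'+H''$, and so
$$
H(f\mu^\tau|\gamma_1)\le H\le C\mu^\tau|\nabla F|^2+C\varepsilon^2 .
$$
By (2.20), $\operatorname{Ent}_{\mu^\tau}f\le H(f\mu^\tau|\gamma_1)+C\varepsilon$. This proves (2.22) for $\mu^\tau$.

On $\{R\le L\}$ we have $\tau\mathcal E_S\le1$. By Lemma 2.6, there is therefore a number $\ell>0$ such that $c\ell\le d\mu/d\mu^\tau\le C\ell$ on this set. Also $\mu f\ge e^{-C\varepsilon}\mu^\tau f$ by (2.20). Using $t\log t\ge-1$, we obtain
$$
\operatorname{Ent}_\mu f\le\mu\Big(f\log_+\frac f{\mu f}\Big)\le C\ell\,\mu^\tau\Big(f\log_+\frac f{\mu^\tau f}+C\varepsilon f\Big)\le C\ell\big(\operatorname{Ent}_{\mu^\tau}f+C\varepsilon\,\mu^\tau f\big).
$$
Inserting the inequality for $\mu^\tau$ and using $c\ell\le d\mu/d\mu^\tau$ proves (2.22).

*Step 2: a defective inequality and a U-bound.* For $i\ge0$, let $\varphi_i=\cos\big(\frac\pi2(\log_2R-i)\big)$ when $|\log_2R-i|\le1$, and $\varphi_i=0$ otherwise. Then $\sum_i\varphi_i^2=1$ and $\sum_i|\nabla\varphi_i|^2\le C$. Let $F$ have compact support, and apply (2.22) to $F\varphi_i$ with $L=2^{i+1}$. Since $f\mapsto\operatorname{Ent}_\mu f$ is subadditive,
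$$
\operatorname{Ent}_\mu F^2\le C\mu|\nabla F|^2+Ca^2\mu(R^2F^2)+Cb^2\mu F^2 .
$$
On the other hand, (2.2) and (2.21) give $c\,\mu(R^2F^2)\le\operatorname{Ent}_\mu F^2+Cb\,\mu F^2$. If $a_1$ is small enough, these two bounds imply
$$
\operatorname{Ent}_\mu F^2+\mu(R^2F^2)\le C_2\,\mu|\nabla F|^2+C_2b^2\mu F^2,\tag{2.23}
$$
for a constant $C_2\ge1$. By cut-off, (2.23) extends to bounded Lipschitz $F$.

*Step 3: proof of (2.17) and (2.18).* Rothaus's lemma [BGL, Lemma 5.1.4] states that
$$
\operatorname{Ent}_\mu F^2\le\operatorname{Ent}_\mu(F-\mu F)^2+2\operatorname{Var}_\mu F .
$$
Together with (2.23), it gives (2.17).

Let $B=\{R\le2\sqrt{C_2}\,b\}$ and $g=F-F_B$. By (2.23), $\mu(g^2\mathbf 1_{B^c})\le\mu|\nabla F|^2+\frac14\mu g^2$. Hence
$$
\operatorname{Var}_\mu F\le\mu g^2\le2\mu(g^2\mathbf 1_B)+2\mu|\nabla F|^2 .
$$
By (2.3) and (2.20), the density of $\mu$ on $B$ lies between $e^{-Cb^2}$ and $e^{Cb^2}$. So (2.6) gives (2.18).

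*Step 4: proof of (2.19).* Let $t^2=e^{C_2b^2}\operatorname{Var}_\mu F$ and $g=(|F-\mu F|-t)_+$. By Chebyshev's inequality, $\mu(g\ne0)\le e^{-C_2b^2}$. Jensen's inequality then gives $\operatorname{Ent}_\mu g^2\ge C_2b^2\mu g^2$, and (2.23) yields
$$
\mu(R^2g^2)\le C_2\,\mu|\nabla F|^2 .
$$
The left side of (2.19) is at most $2\mu(R^2g^2)+2t^2\mu(R^2\mathbf 1_{\{R\ge Kb\}})$. By (2.18) and (2.21), the second term is at most $C\exp(Cb^2-cK^2b^2)\,\mu|\nabla F|^2$. It remains to choose $K$ large. ∎

### 2.5 The inequality at unit time

*Proof of Theorem 2.3.* Let $a_0=\min\{a_1,1/(6n),1/(4K)\}$. Take $F\in C_c^\infty(\mathbb G^V)$, and write $I_k=E|\nabla_kF|^2$ and $b_k=b_{\{k\}}$. By Proposition 2.4 and (2.17), it suffices to prove that
$$
\sum_kE\big[b_k^2\operatorname{Var}_{\mu_k}F\big]\le C\sum_kI_k.\tag{2.24}
$$
Fix $k$ and put
$$
\Phi_k=\max_{j\ne k}n^{-|j-k|}R_j,
$$
with $\Phi_k=0$ if $V=\{k\}$. This function does not depend on $y_k$. Since $\theta n^2=\frac12$, we have $b_k\le1+a\Phi_k$. On $\{\Phi_k\le2K\}$ we thus have $b_k\le C$, and by (2.18) this event contributes at most $CI_k$ to (2.24).

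Order the sites in any way. Let $\Omega_{kj}$ be the event that $\Phi_k>2K$ and that $j$ is the first site at which the maximum is attained. It does not depend on $y_k$. Put $S=\{k,j\}$ and $r=|j-k|$. On $\Omega_{kj}$ we have $R_j=n^r\Phi_k\ge2K$, and for $l\notin S$,
$$
R_l\le n^{|l-k|}\Phi_k\le n^{\operatorname{dist}(l,S)}R_j .
$$
At most $2n^i$ sites lie at distance $i$ from $S$, so $b_S\le1+2aR_j$. Consequently, on $\Omega_{kj}$,
$$
Kb_S\le R_j\le R_S,\qquad b_k\le2\Phi_k\le2n^{-r}R_S .
$$
The function $\mu_SF$ does not depend on $y_k$, so $\operatorname{Var}_{\mu_k}F\le\mu_k(F-\mu_SF)^2$. Using (2.19) for the pair $S$, we get
$$
\begin{aligned}
E\big[\mathbf 1_{\Omega_{kj}}b_k^2\operatorname{Var}_{\mu_k}F\big]&\le E\big[\mathbf 1_{\Omega_{kj}}b_k^2(F-\mu_SF)^2\big]\\
&\le4n^{-2r}E\big[\mathbf 1_{\{R_S\ge Kb_S\}}R_S^2(F-\mu_SF)^2\big]\le Cn^{-2r}(I_k+I_j).
\end{aligned}
$$
Since $\sum_{j\ne k}n^{-2|j-k|}\le\sum_{r\ge1}n^{-r}\le1$, summing over $j$ and $k$ gives (2.24). ∎

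### 2.6 Bounds uniform in time

We return to the semigroup $P_t$ generated by (1.1).

**Theorem 2.8.** *Let $V$ be finite, $x\in\mathbb G^V$ and $t>0$.*

(a) *For all $a$ and $\beta$, the measure $P_t(x,\cdot)$ satisfies $\mathrm{LS}(\kappa_t)$ with $\kappa_t=Cte^{C(a^2+\beta)t}$.*

(b) *There is $\beta_0=\beta_0(\mathbb G,n)$ such that, if $\beta>0$ and $\beta\ge\beta_0a^2$, then $P_t(x,\cdot)$ satisfies $\mathrm{LS}(C_1/\beta)$. In this case (2.11)–(2.13) hold for all $0<s_0<s_1$ with $\kappa=C_1/\beta$.*

*Proof.* Suppose first that $\alpha$ is smooth. Let $T$ satisfy $a^2\sigma(T)\le a_0^2$, and let $h\le T$. In (2.8), the rescaled process $s\mapsto\delta_{\sigma(h)^{-1/2}}\eta(\sigma(h)s)$, $s\le1$, has a drift bounded by $a\sqrt{\sigma(h)}\le a_0$. So Theorem 2.3 applies to it. Undoing the dilations and the left translation, we find that $P_h(x,\cdot)$ satisfies a log-Sobolev inequality with constant
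$$
C_1\sigma(h)e^{-2\beta h}\le\kappa:=C_1\min\Big\{T,\frac1{2\beta}\Big\},\tag{2.25}
$$
for every $x$.

Let $F\in C_c^\infty$, $f=F^2+\epsilon$ with $\epsilon>0$, and $g_s=P_{t-s}f$. For the process started at $x$, put
$$
\phi(s)=E\,(g_s\log g_s)(\omega(s)),\qquad J(s)=E\,|\nabla\sqrt{g_s}|^2(\omega(s)).
$$
By Itô's formula, $\phi(s)-\phi(s')=2\int_{s'}^sJ$. By the Markov property and (2.25), applied to $\sqrt{g_s}$,
$$
\phi(s)-\phi\big((s-T)_+\big)\le\kappa J(s),\qquad0<s\le t.\tag{2.26}
$$
For $i\ge0$, let $\phi_i$ be the increment of $\phi$ over the interval
$$
T_i=[t-(i+1)T/2,\ t-iT/2]\cap[0,t].
$$
Then $\phi_0\le\kappa J(t)$. For $s\in T_i$, the interval $[s-T,s]$ contains $T_{i+1}$, so $\phi_{i+1}\le\kappa J(s)$. If $T_{i+1}$ is nonempty, then $T_i$ has length $T/2$, and averaging over $s\in T_i$ gives $\phi_{i+1}\le(\kappa/T)\phi_i$. Therefore
$$
\operatorname{Ent}_{P_t(x,\cdot)}f=\sum_i\phi_i\le\kappa\sum_{0\le i\le2t/T}\Big(\frac\kappa T\Big)^iP_t|\nabla F|^2(x).
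$$
Let $\epsilon\to0$. For (a), take $T=\min\{t,c/(a^2+\beta)\}$ with $c$ small. For (b), take $T=C_1/\beta$, which is admissible if $\beta_0\ge e^{2C_1}/(2a_0^2)$. Then $\kappa/T\le\frac12$ and $2\kappa\le C_1/\beta$. The last assertion of (b) is Lemma 2.2.

If $\alpha$ is only Borel, mollify each $\alpha_k$ on $\mathbb G^{N_k}$. This gives smooth drifts with the same bound and range, converging to $\alpha$ almost everywhere. The law of $\omega(s)$ is absolutely continuous for $s>0$. By (2.9) and Pinsker's inequality, the path laws therefore converge in total variation on bounded time intervals, for every starting point. The log-Sobolev inequalities and (2.11) pass to the limit, and (2.12) and (2.13) follow. ∎

## 3 Extension to infinite dimensions

Now let $V$ be infinite and connected, with $|N_k|\le n$, and let $\alpha$ be as in Section 2. Fix a site $o$ and put $\Lambda_r=\{j:|j-o|\le r\}$. A *solution* started at $x\in\mathbb G^V$ is a law of $W$ under which the processes $W_k-\int\alpha_k(\omega)dt$ are independent Brownian motions for the filtration of $W$.

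Let $Q_x^r$ and $P_t^r$ be the law and the semigroup obtained by setting $\alpha_k=0$ for $k\notin\Lambda_r$. Under $Q_x^r$, the spins in $\Lambda_{r+1}$ form a finite system, and the remaining spins are independent of them.

### 3.1 Approximation by finite systems

The next proof follows the entropy hierarchy of Lacker, Yeung and Zhou [LYZ].

**Proposition 3.1.** *For all $a$, $\beta$ and $x$ there is a unique solution, and the solutions define a Markov semigroup $P_t$. If $f$ is bounded and depends only on the spins in $A\subset\Lambda_{r_0}$, then for $r\ge r_0$,*
$$
\|P_tf-P_t^rf\|_\infty\le\|f\|_\infty\big(2a^2t|A|\big)^{1/2}\exp\Big(\frac{3na^2t-(r-r_0)}2\Big).\tag{3.1}
$$

*Proof.* Let $Q$ be a solution, or one of the laws $Q_x^{r'}$ with $r'\ge r$. Let $H_t(A)$ refer to the pair $(Q,Q_x^r)$. By (2.9) and (2.10), we have $H_t(A)\le2a^2t|A|$ and, for almost every $t$,
$$
\partial_tH_t(A)\le a^2\sum_{j\in A}\big(H_t(A\cup N_j)-H_t(A)\big)+a^2|A\setminus\Lambda_r| .
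$$
Let $(A_s)$ be the Markov chain on finite sets that starts at $A$ and, for each $j$ in the current set, adjoins $N_j$ at rate $a^2$. Suppose that $w\ge0$ satisfies $w(l)\le3w(j)$ for all $l\in N_j$. Gronwall's lemma gives
$$
E\sum_{j\in A_s}w(j)\le e^{3na^2s}\sum_{j\in A}w(j).
$$
With $w=1$, this shows that the chain does not explode and that $E|A_t|<\infty$.

Apply Dynkin's formula to $H_{t-s}(A_s)$, stopped when $|A_s|$ exceeds $M$. The boundary term is at most $2a^2t\,E[|A_t|;|A_t|>M]$, which tends to zero as $M\to\infty$. Taking $w(j)=\exp(-\operatorname{dist}(j,\Lambda_r^c))$, we obtain
$$
H_t(A)\le a^2\int_0^tE|A_s\setminus\Lambda_r|\,ds\le a^2t|A|\,e^{3na^2t-(r-r_0)}.
$$

By Pinsker's inequality, the laws $Q_x^r$ converge in total variation on each $\mathcal F_t^A$, uniformly in $x$, and every solution coincides with their limit. The limit is itself a solution, since the Brownian property can be tested with bounded functionals of finitely many paths. This also proves (3.1).

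By (3.1), $P_tf$ is a uniform limit of bounded cylinder functions, and $P_t^r\to P_t$ strongly on the space of such limits. The semigroup property therefore passes from $P_t^r$ to $P_t$. ∎

### 3.2 Uniqueness of the invariant measure

We deduce ergodicity from the log-Sobolev inequality and (3.1), following the strategy of Stroock and Zegarliński [SZ]. Put
$$
\|x\|^2=\sum_j(2n)^{-|j-o|}\big(1+\beta\,d(x_j)^2\big).
$$

**Theorem 3.2.** *After increasing $\beta_0(\mathbb G,n)$ if necessary, the following holds for $\beta>0$ with $\beta\ge\beta_0a^2$. The semigroup $P_t$ has a unique invariant probability measure $\nu$ on $\mathbb G^V$. If $f$ is bounded and depends only on the spins in a finite set $A$, then*
$$
|P_tf(x)-\nu f|\le C_A\|f\|_\infty\|x\|\,e^{-c\beta t},\tag{3.2}
$$
*where $C_A$ also depends on $A$.*

*Proof.* The change of scale $\omega(t)\mapsto\delta_{\sqrt\beta}\,\omega(t/\beta)$ replaces $(\beta,a)$ by $(1,a/\sqrt\beta)$. So we may assume that $\beta=1$ and $a^2\le1/\beta_0$.

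For $h\le1$, (2.8) gives $\omega_k(s+h)=\delta_{e^{-h}}\omega_k(s)\cdot\xi$, where $\xi$ is a functional of the increments of $W_k$ on $[s,s+h]$. The law of these increments has entropy at most $a^2/2$ with respect to Wiener measure. By (2.2) and (2.3), $E\,d(\xi)^2\le C$. Summing a geometric series, we get
$$
d(\omega_k(t))\le e^{-t}d(x_k)+\zeta_k(t),\qquad E\,\zeta_k(t)^2\le C,\tag{3.3}
$$
uniformly in $k$, $t$ and $x$. The same holds under $Q_x^r$.

Let $H^r(t)$ be the relative entropy of $P_t^r(x,\cdot)$ with respect to $P_t^r(x',\cdot)$ on $\mathbb G^{\Lambda_{r+1}}$. After the change of variables used in the proof of Theorem 2.8, these two measures at $t=1$ take the form $Z\gamma$ and $Z'\gamma'$. Here $\gamma$ and $\gamma'$ are products of heat kernel measures, centred at fixed dilates $\bar x,\bar x'$ of $x,x'$. By (2.9), $H(Z\gamma|\gamma)\le C|\Lambda_{r+1}|$. Jensen's inequality, Lemma 2.5 and (2.3) give
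$$
\log\frac{d\gamma}{d(Z'\gamma')}(y)\le C\sum_{j\in\Lambda_{r+1}}\big(1+d(\bar x'_j,y_j)^2\big).
$$
Using (3.3), we get $H^r(1)\le C(2n)^r(\|x\|^2+\|x'\|^2)$. By (2.13), for $t\ge1$,
$$
H^r(t)\le C(2n)^r\big(\|x\|^2+\|x'\|^2\big)e^{-2t/C_1}.
$$
Let $A\subset\Lambda_{r_0}$, and choose $r=r_0+\lceil t/(C_1\log2n)\rceil$. Increase $\beta_0$ so that $6na^2C_1\log2n\le1$. Pinsker's inequality and (3.1) then give
$$
|P_tf(x)-P_tf(x')|\le C_A\|f\|_\infty\big(\|x\|+\|x'\|\big)e^{-ct}.\tag{3.4}
$$
For $t\le1$ this bound is trivial.

Let $\mathbf e$ be the configuration with all spins equal to $e$. By (3.3), the integral of $\|x\|^2$ against $P_s(\mathbf e,\cdot)$ is bounded uniformly in $s$. So (3.4) gives
$$
|P_{t+s}f(\mathbf e)-P_tf(\mathbf e)|\le C_A\|f\|_\infty e^{-ct}.
$$
Hence the finite-dimensional marginals of $P_t(\mathbf e,\cdot)$ converge in total variation to those of a probability measure $\nu$, and (3.2) holds. The measure $\nu$ is invariant, because $P_sf$ is a uniform limit of bounded cylinder functions.

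Finally, let $\nu'$ be any invariant probability measure. Apply (3.3) to $\min\{d(\omega_k(t))^2,M\}$, and let first $t\to\infty$ and then $M\to\infty$. This gives $\int d(x_k)^2d\nu'\le C$ for all $k$. So $\|x\|$ is $\nu'$-integrable, and integrating (3.2) gives $\nu'=\nu$. ∎

### 3.3 The log-Sobolev inequality for the invariant measure

**Theorem 3.3.** *Let $\mathbb G$ be a Carnot group and $V$ a connected graph with $|N_k|\le n$. Let the $\alpha_k:\mathbb G^{N_k}\to\mathbb R^m$ be Borel, with $|\alpha_k|\le a$. Suppose that $\beta>0$ and $\beta\ge\beta_0a^2$. Then the invariant measure $\nu$ of (1.1) satisfies*
$$
\operatorname{Ent}_\nu F^2\le\frac{C_1}\beta\sum_k\nu|\nabla_kF|^2
$$
*for all bounded Lipschitz cylinder functions $F$. Moreover, for $p>1$, $q=1+(p-1)e^{2\beta t/C_1}$ and every probability measure $\mu$,*
$$
\|P_tf\|_{L^q(\nu)}\le\|f\|_{L^p(\nu)},\qquad H(\mu P_t|\nu)\le e^{-2\beta t/C_1}H(\mu|\nu).
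$$
*The constants $\beta_0$ and $C_1$ depend only on $\mathbb G$ and $n$.*

*Proof.* By Theorem 2.8(b), the measure $\mu_s^r=P_s^r(\mathbf e,\cdot)$ satisfies $\mathrm{LS}(C_1/\beta)$ on $\mathbb G^{\Lambda_{r+1}}$. Let $r\to\infty$ and then $s\to\infty$. By (3.1) and (3.2), every finite-dimensional marginal converges in total variation to the corresponding marginal of $\nu$. This proves the log-Sobolev inequality.

Theorem 2.8(b) also gives
$$
\|P_t^rf\|_{L^q(\mu_s^r)}\le\|f\|_{L^p(\mu^r_{s+t})}
$$
for bounded cylinder functions $f$ and large $r$. By (3.1), $P_t^rf\to P_tf$ uniformly, so we can take the same two limits. Cylinder functions are dense in $L^p(\nu)$, which proves hypercontractivity. The decay of entropy follows as in Lemma 2.2. ∎

The standard consequences of (1.2) now apply [BGL, Chapter 5]. In particular, for bounded Lipschitz cylinder functions,
$$
\operatorname{Var}_\nu F\le\frac{C_1}{2\beta}\,\nu|\nabla F|^2,\qquad\nu\big(e^{F-\nu F}\big)\le\exp\Big(\frac{C_1}{4\beta}\big\||\nabla F|^2\big\|_\infty\Big).
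$$
Thus the complete gradient in the Poincaré inequality of [DKZ] can be replaced by the horizontal one, and their exponential moment bound improves to Gaussian concentration.

For non-symmetric semigroups, hypercontractivity does not in general imply a log-Sobolev inequality for the carré du champ. In the present class it does, whatever the strength of the interaction.

**Corollary 3.4.** *Let $a$ and $\beta$ be arbitrary. Then $P_t(x,\cdot)$ satisfies $\mathrm{LS}(\kappa_t)$ on cylinder functions, for every $x\in\mathbb G^V$ and $t>0$. Suppose that $\nu$ is an invariant probability measure with $\|P_t\|_{L^p(\nu)\to L^q(\nu)}\le1$ for some $t>0$ and $1<p<q<\infty$. Then $\nu$ satisfies $\mathrm{LS}(\kappa_t/(1-\vartheta))$, where $\vartheta=(1-1/p)/(1-1/q)$.*

*Proof.* The first assertion follows from Theorem 2.8(a) and (3.1). For the second, let $f=F^2$ with $\nu f=1$. Applying (2.12) to $\pi=f(y)\nu(dz)P_t(z,dy)$ gives $\operatorname{Ent}_\nu P_tf\le\vartheta\operatorname{Ent}_\nu f$. Hence
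$$
\operatorname{Ent}_\nu f=\operatorname{Ent}_\nu P_tf+\int\operatorname{Ent}_{P_t(x,\cdot)}f\ \nu(dx)\le\vartheta\operatorname{Ent}_\nu f+\kappa_t\,\nu|\nabla F|^2 .\qquad∎
$$

**Remark.** The forms of the condition $\beta\ge\beta_0a^2$ and of the constant $C_1/\beta$ are dictated by scaling. Some smallness condition is needed in Theorems 3.2 and 3.3, since (1.1) includes the gradient dynamics of ferromagnets with several Gibbs states. We have not tried to optimise $\beta_0$, and we do not know whether exponential ergodicity alone implies (1.2).

**Remark.** The generators in [DKZ] may contain a further term $\sum G_{ij}X_iX_j$ with constant coefficients. Its symmetric part amounts to a change of basis in the first layer. Its antisymmetric part is a constant drift in the second layer, which in step two is removed by a central translation. In higher step we do not treat this antisymmetric part.
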